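# Cyclic Quantum Causal Models as Coherent Families: Unitary Dilations and Admissible Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

A causal model on a directed graph with cycles is consistent if no choice of local interventions produces a paradox. Barrett, Lorenz and Oreshkov hypothesised that every consistent quantum causal model arises from a consistent unitary process with independent local noise, that is, that the Markov condition implies compatibility. This paper proves their hypothesis for all finite graphs and all finite dimensions, together with its classical counterpart. The method resembles the linear-algebraic account of coherence spaces by Tsukada and Asada. Over the semiring in which $1+1$ is undefined, consistency is a clique condition. We express that condition as an equation and show that it characterises consistency over every ring of coefficients, commutative or not. Consistency then passes from the mechanisms of a model to the algebras they generate, and the dilation can be built inside those algebras. We also prove the conjecture of Tselentis and Baumeler that a graph carries a faithful consistent model exactly when each of its cycles contains two vertices with a common parent.

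## 1 Introduction

A *causal model* gives each party $k$ a mechanism $P_k$ that produces its input $i_k$ from the outputs $o$ of the parties. The model is *consistent* if

$$\sum_{i,o}\ \prod_k P_k(i_k\mid o)\,\mu_k(o_k\mid i_k)\;=\;1 \tag{1}$$

for all channels $\mu_k$ by which the parties may turn inputs into outputs. Equation (1) is automatic when the dependencies are acyclic. It also holds for some cyclic models [8], and its quantum version defines the processes with indefinite causal order of [13].

This paper settles two open problems about such models by treating Equation (1) as a statement of linear algebra whose coefficients can be varied.

### 1.1 Cyclic causal models

The first problem concerns the origin of noise. A quantum process is *Markov* for a graph $G$ if it is a product of commuting mechanisms, each depending only on the parents of its vertex. It is *compatible* with $G$ if it comes from a unitary process whose influences respect $G$, with one independent noise source per party. The two notions agree for acyclic graphs [1, 4]. For arbitrary graphs, Barrett, Lorenz and Oreshkov [5] proved that compatibility implies the Markov condition, and left the converse as a hypothesis.

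The difficulty is that dilating each mechanism can destroy consistency. Let party 1 receive a uniform bit and let party 2 receive $o_1$. This model is consistent. One dilation is $i_1=o_2\oplus\lambda$, $i_2=o_1$, with $\lambda$ uniform, and it is paradoxical for each value of $\lambda$. In general the dilations must be chosen so that no cycle becomes paradoxical.

The second problem asks which graphs are *admissible*, meaning that they carry a consistent model in which every edge has an effect. Tselentis and Baumeler [16] proved that every cycle of an admissible graph contains two *siblings*, that is, distinct vertices with a common parent. They conjectured the converse and proposed a model for each such graph. They proved it consistent when all cycles are chordless, and checked small graphs by computer.

We prove the hypothesis in Theorems 13 and 15, and the conjecture in Theorem 16. We know of no earlier proof of either.

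### 1.2 Consistent models and coherence spaces

Tsukada and Asada [17] showed that coherence spaces [10] and probabilistic coherence spaces are the same linear algebra over different coefficients. The coefficients form a $\Sigma$-semiring, in which sums are partial. Coherence spaces belong to $\mathbb I=\{0,1\}$ with $1+1$ undefined, and their binary coherence relation records which sums exist.

Read Equation (1) over $\mathbb I$. Mechanisms and interventions are then functions, and the sum is defined when at most one term is nonzero. This holds for all interventions exactly when

$$\text{for all } o\neq o' \text{ there is } k \text{ with } o_k\neq o'_k \text{ and } P_k(\cdot\mid o)=P_k(\cdot\mid o'). \tag{2}$$

This is a clique condition. It depends only on which outputs each mechanism distinguishes. Hence it survives any change of the mechanisms that creates no new distinctions, which is the freedom a dilation needs.

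### 1.3 Changing the coefficients

Over other coefficients many terms of (1) can be nonzero, so there is no evident reason for a pairwise criterion. However, (2) can be written as an equation. If $K$ is the set where $o$ and $o'$ differ, it says that

$$\prod_{k\in K}\big(f_k(o)-f_k(o')\big)=0$$

whenever each $f_k$ has the form $P_k(i_k\mid\cdot)$. Expand the product and place all values at $o$ to the left of all values at $o'$. The resulting equation makes sense in any ring, and Theorem 8 shows that it characterises consistency there.

With real coefficients, this proves (2) for stochastic models. With operator coefficients, it shows that consistency depends only on the algebras generated by the mechanisms.

### 1.4 Related work

From [17] we take the notion of $\Sigma$-semiring and the example $\mathbb I$. That paper also reads coherence as linear algebra over $\mathbb I$ and varies the coefficients. Its results on exponentials are not needed. Causal processes were described by types of linear logic by Kissinger and Uijlen [11].

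The deterministic case of (2) is known. It amounts to the theorem of Baumeler and Tselentis [7] that uniqueness of fixed points under all interventions is equivalent to their existence. For bits it appears in [12], and it resembles the criterion of Szabó and Welzl for unique sink orientations [15]. Lemma 6 is the standard linear characterisation of processes [2, 14], in the form we need. The final step of Theorem 13 uses the reversible extension of [6].

The Markov condition cannot be dropped from our dilation theorems. Some classical processes are not mixtures of deterministic ones [8], and some quantum processes have no unitary extension [3].

## 2 Causal Models as Linear Maps

This section defines deterministic, stochastic and quantum models and gives them a common linear description.

**Notation.** $G$ is a finite directed graph without self-loops. Its vertex set is $V$, and $\mathrm{Pa}(k)$ and $\mathrm{Ch}(k)$ are the sets of parents and children of $k$. Cycles are directed and simple. Input and output sets are finite and nonempty. Hilbert spaces and algebras are finite-dimensional and nonzero, and algebras are unital. $L(H)$ is the algebra of operators on $H$.

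### 2.1 Models over a $\Sigma$-semiring

A $\Sigma$-semiring [17] has a total commutative product and partially defined countable sums. Only finite sums occur here. Our examples are $\mathbb I$ and the interval $[0,1]$, where a sum is undefined if it exceeds $1$. An equation between sums includes the assertion that they are defined.

**Definition 1 ($R$-model).** Let $R$ be a $\Sigma$-semiring. An *$R$-channel* from $X$ to $Y$ is a matrix $P(y\mid x)$ over $R$ with $\sum_yP(y\mid x)=1$ for every $x$. An *$R$-model on $G$* consists of sets $I_k,O_k$ and $R$-channels $P_k$ from $O=\prod_{p\in V}O_p$ to $I_k$, where $P_k$ depends only on the coordinates in $\mathrm{Pa}(k)$. It is *consistent* if (1) holds for all $R$-channels $\mu_k$ from $I_k$ to $O_k$.

We say that $R$ *embeds in a field* $\mathbb K$ if $R\subseteq\mathbb K$, with the same $0$, $1$ and product, and if a finite family in $R$ has sum $r\in R$ exactly when its sum in $\mathbb K$ is $r$.

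**Example 2.** Both $\mathbb I$ and $[0,1]$ embed in $\mathbb C$.

- An $\mathbb I$-model, or *deterministic model*, is a family of functions $\omega_k\colon O\to I_k$. It is consistent when $o\mapsto(\mu_k(\omega_k(o)))_k$ has exactly one fixed point for all functions $\mu_k$.
- A $[0,1]$-model, or *stochastic model*, is a family of conditional distributions.

### 2.2 Quantum models

We use the Heisenberg picture, in which a channel is a unital completely positive map.

**Definition 3 (Quantum model [5]).** A *quantum model on $G$* consists of Hilbert spaces $I_k,O_k$ and channels $\Phi_k\colon L(I_k)\to L(O)$, where $O=\bigotimes_pO_p$, such that

- the operators in $\operatorname{im}\Phi_k$ act only on the factors in $\mathrm{Pa}(k)$, and
- $\operatorname{im}\Phi_k$ and $\operatorname{im}\Phi_l$ commute for $k\neq l$.

Its *joint channel* is $\Phi(\bigotimes_ka_k)=\prod_k\Phi_k(a_k)$. The model is *consistent* if

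$$\operatorname{tr}\Big(\Phi\circ\bigotimes_k\Psi_k\Big)=1 \tag{3}$$

for all channels $\Psi_k\colon L(O_k)\to L(I_k)$. Here $\operatorname{tr}$ is the trace of an endomorphism of the vector space $L(O)$.

The definition in [5] uses Choi operators. Two of them commute exactly when the images of the corresponding channels commute. Their product is the Choi operator of $\Phi$, and (3) says that it is a process operator. Thus the processes that are Markov for $G$ are the joint channels of consistent quantum models on $G$.

### 2.3 Linear models

Fix a field $\mathbb K$.

**Definition 4 (Linear model).** A *linear model on $G$* consists of $\mathbb K$-algebras $\mathcal I_k,\mathcal O_k$ and unital linear maps $\Phi_k\colon\mathcal I_k\to\mathcal O=\bigotimes_p\mathcal O_p$ satisfying the two conditions of Definition 3. It is *consistent* if (3) holds for all unital linear maps $\Psi_k\colon\mathcal O_k\to\mathcal I_k$.

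A quantum model is a linear model over $\mathbb C$. If $R$ embeds in $\mathbb K$, an $R$-model gives a linear model on the function algebras $\mathbb K^{I_k}$ and $\mathbb K^{O_k}$, with $\Phi_k(a)(o)=\sum_iP_k(i\mid o)a(i)$.

**Lemma 5.** *In both cases, the model is consistent if and only if the associated linear model is.*

For $K\subseteq V$, let $N_K\subseteq\mathcal O$ be the span of the tensors $\bigotimes_px_p$ with $x_k=1$ for some $k\in K$. Choosing in each $\mathcal O_p$ a basis that contains $1$ gives two further descriptions.

- **(N1)** $N_K$ is the common kernel of the product functionals $\bigotimes_p\varphi_p$ with $\varphi_k(1)=0$ for all $k\in K$.
- **(N2)** $N_K$ is the kernel of $\bigotimes_pT_p$ whenever $\ker T_k=\mathbb K1$ for $k\in K$ and $T_p$ is injective for $p\notin K$.

A family $(S_k)_{k\in V}$ of subspaces of $\mathcal O$ is *commuting* if each contains $1$ and $S_k$ commutes with $S_l$ for $k\ne l$. We call such a family *consistent* if

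$$\prod_{k\in K}v_k\in N_K\qquad\text{for all }\emptyset\neq K\subseteq V\text{ and all }v_k\in S_k. \tag{4}$$

**Lemma 6.** *A linear model is consistent if and only if the family $(\operatorname{im}\Phi_k)_k$ is consistent.*

Both lemmas are proved in Appendix A.

## 3 Coherence over an Arbitrary Ring

This section proves the equivalence described in Section 1.3 and applies it to two choices of coefficients.

### 3.1 Balanced and coherent families

Let $\mathcal R$ be a ring, not necessarily commutative, and let $Y=\prod_{k\in V}Y_k$ be a product of sets. Let $f_k\colon Y\to\mathcal R$, for $k\in V$, be functions such that $f_k(y)$ and $f_l(y)$ commute for every $y$. Values at different points need not commute.

Put $f_J(y)=\prod_{k\in J}f_k(y)$, with $f_\emptyset=1$. Write $y[z/J]$ for the point that agrees with $z$ on $J$ and with $y$ elsewhere. For $g\colon Y\to\mathcal R$ and $K\subseteq V$, define

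$$\Delta_Kg(y,z)=\sum_{J\subseteq K}(-1)^{|J|}\,g(y[z/J]),$$

$$\langle y,z\rangle_K=\sum_{J\subseteq K}(-1)^{|K\setminus J|}\,f_J(y)\,f_{K\setminus J}(z).$$

**Definition 7.** The family $(f_k)_k$ is

- *balanced at $K$* if $\Delta_Kf_K(y,z)=0$ for all $y,z$;
- *coherent at $K$* if $\langle y,z\rangle_K=0$ for all $y,z$ that agree outside $K$.

It is *balanced*, or *coherent*, if it is so at every nonempty $K$.

Balance involves all corners of a cube, whereas coherence involves only two opposite corners.

**Theorem 8.** *A family is balanced if and only if it is coherent.*

*Proof.* Let $K\neq\emptyset$, and suppose that the family is both balanced and coherent at every nonempty proper subset of $K$. We claim that

$$\Delta_Kf_K(y,z)=(-1)^{|K|}\langle z,y\rangle_K \tag{5}$$

whenever $y$ and $z$ agree outside $K$. The left-hand side does not use the coordinates of $z$ outside $K$. So (5) shows that balance and coherence at $K$ are equivalent, and both implications follow by induction on $|K|$.

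Write $y^J=y[z/J]$, so that $y^\emptyset=y$ and $y^K=z$. We evaluate

$$T=\sum_{J\subseteq K}\ \sum_{H\subseteq K}(-1)^{|J|+|K\setminus H|}\;f_H(y^J)\;f_{J\setminus H}(y)\;f_{K\setminus(J\cup H)}(z)$$

in two ways.

First fix $H$. The terms with $H=K$ sum to $\Delta_Kf_K(y,z)$, and those with $H=\emptyset$ sum to $\langle y,z\rangle_K$. For any other $H$, fix $Q=J\setminus H$ and sum over $J\cap H$. The last two factors stay constant, so the result is

$$\pm\,\Delta_Hf_H(y^Q,z)\;f_Q(y)\;f_{K\setminus(Q\cup H)}(z).$$

This is zero by balance at $H$. Hence $T=\Delta_Kf_K(y,z)+\langle y,z\rangle_K$.

Now fix $J$. The terms with $J=\emptyset$ sum to $\langle y,z\rangle_K$, and those with $J=K$ sum to $(-1)^{|K|}\langle z,y\rangle_K$. For any other $J$, fix $Q=H\setminus J$ and sum over $H\cap J$. Since $f_H(y^J)=f_Q(y^J)f_{H\cap J}(y^J)$, the result is

$$\pm\,f_Q(y^J)\;\langle y^J,y\rangle_J\;f_{K\setminus(J\cup Q)}(z).$$

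This is zero by coherence at $J$, because $y^J$ and $y$ agree outside $J$. Hence $T=\langle y,z\rangle_K+(-1)^{|K|}\langle z,y\rangle_K$.

Comparing the two values gives (5). ∎

### 3.2 Example: Scalar coefficients

**Theorem 9.** *Let $R$ be a $\Sigma$-semiring that embeds in a field. An $R$-model is consistent if and only if it satisfies (2).*

*Proof.* Take $\mathcal R=\mathbb K$ and $Y_k=O_k$. The functional $g\mapsto\Delta_Kg(y,z)$ is the tensor product of $\mathrm{ev}_{y_k}-\mathrm{ev}_{z_k}$ for $k\in K$ and $\mathrm{ev}_{y_p}$ for $p\notin K$. Differences of evaluations span the functionals that vanish on $1$. By (N1), $g\in N_K$ if and only if $\Delta_Kg$ vanishes identically.

By Lemmas 5 and 6, the model is therefore consistent exactly when every choice of $f_k\in\operatorname{im}\Phi_k$ is balanced. By Theorem 8 this means that

$$\prod_{k\in K}\big(f_k(o)-f_k(o')\big)=0$$

for all such choices, all nonempty $K$, and all $o,o'$ agreeing outside $K$.

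If (2) holds, one of these factors is zero. If (2) fails for $o\neq o'$, let $K$ be the set where they differ. For each $k\in K$, choose $f_k=P_k(i_k\mid\cdot)$ with $f_k(o)\neq f_k(o')$. The product is then nonzero. ∎

Thus a stochastic model is consistent exactly when the deterministic model that hands each party its entire distribution $P_k(\cdot\mid o)$ is consistent.

### 3.3 Example: Operator coefficients

A noncommutative algebra has too few evaluations for the preceding argument. We use two copies of each output algebra instead. Put

$$\mathcal R=\bigotimes_{k\in V}(\mathcal O_k\otimes\mathcal O_k),\qquad Y_k=\{0,1\}.$$

Let $\iota_0(x)=x\otimes1$ and $\iota_1(x)=1\otimes x$. For $y\in Y$, let $\iota_y=\bigotimes_k\iota_{y_k}\colon\mathcal O\to\mathcal R$. This is a homomorphism of algebras. Each $v\in\mathcal O$ defines a function $\hat v(y)=\iota_y(v)$.

**Theorem 10.** *Let $(S_k)_k$ be a consistent commuting family, and let $\mathcal A_k$ be the subalgebra generated by $S_k$. Then $(\mathcal A_k)_k$ is a consistent commuting family.*

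*Proof.* We have

$$\Delta_K\hat v(y,z)=\Big(\bigotimes_{k\in K}(\iota_{y_k}-\iota_{z_k})\otimes\bigotimes_{p\notin K}\iota_{y_p}\Big)(v).$$

The maps $\iota_0,\iota_1$ are injective, and $\iota_0-\iota_1$ has kernel $\mathbb K1$. By (N2), $v\in N_K$ if and only if $\Delta_K\hat v$ vanishes identically. By Theorem 8, a commuting family is consistent exactly when $(\hat v_k)_k$ is coherent for every choice of $v_k\in S_k$.

It suffices to replace one space $S_j$ by $\mathcal A_j$, since this step can be repeated. The new family is still commuting. Fix $v_k\in S_k$ for $k\neq j$, a set $K\ni j$, and $y,z$ agreeing outside $K$. Put $r=\langle y,z\rangle_{K\setminus\{j\}}$, which does not involve $v_j$. For $v_j\in\mathcal A_j$, splitting the defining sum according to whether $j\in J$ gives

$$\langle y,z\rangle_K=\iota_y(v_j)\,r-r\,\iota_z(v_j). \tag{6}$$

The set $\{v\in\mathcal O\mid\iota_y(v)\,r=r\,\iota_z(v)\}$ is a subalgebra. It contains $S_j$ by assumption, so it contains $\mathcal A_j$. Sets $K$ that omit $j$ are unaffected by the replacement. Hence every choice from the new family is coherent. ∎

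The same choice of coefficients gives a quantum counterpart of (2). Its proof is in Appendix B.

**Corollary 11.** *A quantum model is consistent if and only if*

$$[v_{k_1},[v_{k_2},\dots[v_{k_m},x]\dots]]=0$$

*for all distinct $k_1,\dots,k_m$ with $m\ge1$, all $v_k\in\operatorname{im}\Phi_k$, and all operators $x$ acting only on $O_{k_1}\otimes\dots\otimes O_{k_m}$.*

## 4 Reversible Dilations

This section proves that the Markov condition implies compatibility.

Let $G^+$ be obtained from $G$ by adding a root $\lambda_k$ with an edge $\lambda_k\to k$ for each $k\in V$, and a leaf $F$ with an edge from every other vertex. Roots have trivial input and the leaf has trivial output. Here "trivial" means a singleton in the classical case and $\mathbb C$ in the quantum case. We write $\Lambda_k$ for the output of $\lambda_k$.

**Definition 12 (Reversible dilation).** A *reversible dilation* of a stochastic or quantum model on $G$ is a consistent model on $G^+$, together with a state on each $\Lambda_k$, such that

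- its joint channel is given by a bijection in the classical case, and by a unitary in the quantum case, and
- feeding in the product of these states and discarding $F$ gives the original joint channel.

This is compatibility with $G$ in the sense of [5]: the input of $k$ is influenced only by $\mathrm{Pa}(k)$ and $\lambda_k$.

### 4.1 Classical models

**Theorem 13.** *Every consistent stochastic model has a reversible dilation.*

*Proof.* Let $D_k=\{P_k(\cdot\mid o)\mid o\in O\}$, a finite set of distributions. Give $I_k$ the structure of a cyclic group. Put $\Lambda_k=I_k^{D_k}\times I_k$, with elements $(h_k,e_k)$. Define the inputs by

$$i_k=h_k\big(P_k(\cdot\mid o)\big)+e_k,\qquad i_F=\big(o,(h_k)_k\big).$$

This is a deterministic model on $G^+$, and its joint map is a bijection.

We check (2) for two distinct joint outputs. If they differ at a root, that root is a witness, since its input is trivial. Otherwise they have the same $(h_k,e_k)_k$ and $o\neq o'$. Theorem 9 gives $k$ with $o_k\neq o'_k$ and $P_k(\cdot\mid o)=P_k(\cdot\mid o')$, so the two values of $i_k$ agree. By Theorem 9 the new model is consistent.

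Finally set $e_k=0$, and choose the values $h_k(d)$ independently, each with distribution $d$. Given $o$, the inputs $i_k$ are then independent with distributions $P_k(\cdot\mid o)$. ∎

### 4.2 Quantum models

Theorem 10 tells us where to place the dilation of each mechanism. The following form of Stinespring's construction places it there.

**Lemma 14.** *Let $\mathcal A$ be a finite-dimensional C\*-algebra and $\Theta\colon L(\mathbb C^d)\to\mathcal A$ a channel. Let $\Lambda=\mathbb C^{d^2}$, and let $\xi\in\Lambda$ be a unit vector. There is a unital $*$-homomorphism $\pi\colon L(\mathbb C^d)\to\mathcal A\otimes L(\Lambda)$ with*

$$\big(\mathrm{id}\otimes\langle\xi|\cdot|\xi\rangle\big)\circ\pi=\Theta.$$

*Proof.* The algebra $\mathcal A$ is a direct sum of full matrix algebras, and we may treat each summand separately. So let $\mathcal A=L(H)$, with $\dim H=h$.

The map $\Theta$ has a Kraus representation with $dh$ operators, some of which may be zero. Equivalently, $\Theta(a)=T^\dagger(a\otimes1)T$ for an isometry $T\colon H\to\mathbb C^d\otimes\mathbb C^{dh}$. The target has the dimension of $H\otimes\Lambda$, so $u\otimes\xi\mapsto Tu$ extends to a unitary $W$. Put $\pi(a)=W^\dagger(a\otimes1)W$. ∎

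**Theorem 15.** *Every consistent quantum model has a reversible dilation. The states on the roots can be chosen pure, with $\dim\Lambda_k=(\dim I_k)^2$.*

*Proof.* Let $\mathcal A_k\subseteq L(O)$ be the algebra generated by $\operatorname{im}\Phi_k$. It is closed under adjoints and acts only on the factors in $\mathrm{Pa}(k)$. By Lemmas 5 and 6 and Theorem 10, the family $(\mathcal A_k)_k$ is commuting and consistent.

Lemma 14 gives unit vectors $\xi_k\in\Lambda_k$ and unital $*$-homomorphisms

$$\pi_k\colon L(I_k)\to\mathcal A_k\otimes L(\Lambda_k).$$

Regard their values as operators on $O\otimes\Lambda$, where $\Lambda=\bigotimes_k\Lambda_k$. Their images commute, so $\bigotimes_ka_k\mapsto\prod_k\pi_k(a_k)$ is a unital $*$-representation of $L(I)$, where $I=\bigotimes_kI_k$. Every such representation is a multiple of the standard one. Hence there are a Hilbert space $I_F$ and a unitary $U\colon O\otimes\Lambda\to I\otimes I_F$ with

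$$\prod_k\pi_k(a_k)=U^\dagger\Big(\bigotimes_ka_k\otimes1\Big)U.$$

Give $k$ the mechanism $\pi_k$, give $F$ the mechanism $b\mapsto U^\dagger(1\otimes b)U$, and give each root the mechanism $c\mapsto c1$. This is a quantum model on $G^+$ whose joint channel is conjugation by $U$.

We verify (4) for a nonempty set $K$ of vertices of $G^+$. Write $N^+_K$ for the corresponding subspace of $L(O\otimes\Lambda)$.

- If $F\in K$, then $N^+_K$ is the whole algebra, because $F$ has trivial output.
- If $K$ contains only roots, the product is a scalar, which lies in $N^+_K$.
- Otherwise $F\notin K$ and $K_0=K\cap V$ is nonempty. The product is a sum of operators $\big(\prod_{k\in K_0}v_k\big)\otimes w$ with $v_k\in\mathcal A_k$. By consistency of $(\mathcal A_k)_k$, these lie in $N_{K_0}\otimes L(\Lambda)\subseteq N^+_K$.

Thus the new model is consistent.

Among the noise spaces, $\pi_k(a_k)$ acts only on $\Lambda_k$. The partial expectation of $\prod_k\pi_k(a_k)$ in the state $\bigotimes_k\xi_k$ is therefore $\prod_k\Phi_k(a_k)$, as required. ∎

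Together with the implication proved in [5], this shows that a quantum process is Markov for $G$ if and only if it is compatible with $G$. In particular, every Markov process has a unitary extension, as the purification postulate of [3] requires.

## 5 Admissible Graphs

This section determines the graphs on which consistent models can use every edge. A model on $G$ is *faithful* if $\operatorname{im}\Phi_k\not\subseteq N_{\{p\}}$ for every edge $p\to k$, that is, if $p$ can signal to $k$.

**Theorem 16.** *The following are equivalent.*

1. *Every cycle of $G$ contains two siblings.*
2. *$G$ has a faithful consistent deterministic model.*
3. *$G$ has a faithful consistent stochastic model.*
4. *$G$ has a faithful consistent quantum model.*

*When they hold, there is a consistent unitary model on $G^+$ in which the influences between vertices of $V$ are exactly the edges of $G$.*

The necessity of condition 1 and the model below are due to Tselentis and Baumeler [16]. The new part is the consistency of that model on every graph satisfying condition 1.

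*Proof.* Assume condition 1. Put $I_k=\{0,1\}$ and $O_p=\mathrm{Ch}(p)\cup\{\bot\}$, and define

$$\omega_k(o)=1\iff o_p=k\text{ for every }p\in\mathrm{Pa}(k).$$

The model is faithful: if all parents select $k$, changing any one of their outputs to $\bot$ changes $\omega_k$.

Extend the coefficients from $\mathbb I$ to $\mathbb C$. The space $\operatorname{im}\Phi_k$ is spanned by $1$ and $\omega_k$. By Lemmas 5 and 6, it suffices to show that $\omega_J=\prod_{k\in J}\omega_k$ lies in $N_K$ whenever $J\subseteq K\neq\emptyset$.

- If $J=\emptyset$, then $\omega_J=1\in N_K$.
- If $J$ contains siblings, then $\omega_J=0$, because their common parent cannot select both.
- Otherwise $J$ is nonempty and, by condition 1, contains no cycle. Some $j\in J$ then has no child in $J$. The function $\omega_J$ does not depend on $o_j$, so it lies in $N_K$.

This proves condition 2, and condition 3 follows by Lemma 5. For condition 4, use

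$$\Phi_k(a)=\sum_o\langle\omega_k(o)|a|\omega_k(o)\rangle\,|o\rangle\langle o|.$$

The images are the same spaces of functions, now regarded as diagonal matrices. Hence this model is faithful and satisfies (4).

Conversely, take a faithful linear model and a cycle without siblings, with vertex set $K$. The sets $\mathrm{Pa}(k)$, for $k\in K$, are pairwise disjoint. Let $k^-$ be the predecessor of $k$ on the cycle. By faithfulness and (N1), there are $v_k\in\operatorname{im}\Phi_k$ and a product functional on the factors in $\mathrm{Pa}(k)$ that is nonzero on $v_k$ and whose component at $k^-$ vanishes on $1$.

Tensor these functionals, using unital functionals on the remaining factors. The result is nonzero on $\prod_{k\in K}v_k$. It vanishes on $N_K$, since every vertex of $K$ is some $k^-$. So the model is inconsistent, and each of conditions 2–4 implies condition 1.

For the last claim, apply Theorem 15 to a faithful consistent quantum model. If $\operatorname{im}\pi_k$ acted trivially on $O_p$, so would $\operatorname{im}\Phi_k$. Hence every edge of $G$ remains an influence. ∎

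**Corollary 17.** *Deciding whether a graph is admissible is coNP-complete.*

The proof is in Appendix C.

## 6 The Role of Partial Sums

This section shows that the choice of coefficients matters. The Boolean semiring $\mathbb B$ has the same elements and product as $\mathbb I$, but $1+1=1$. It describes possibilistic models and embeds in no field.

**Example 18.** Let $G$ be the cycle on two vertices, with bits as inputs and outputs. For each party, allow input $1$ always, and allow input $0$ exactly when the other party outputs $0$.

This $\mathbb B$-model is consistent, because for any interventions the sum (1) has a nonzero term with $i=(1,1)$. It violates (2) at the outputs $(0,0)$ and $(1,1)$, and it uses both edges of a cycle without siblings. Moreover, any description by deterministic mechanisms with independent noise must allow each mechanism to be the copying function. The two copying functions together are inconsistent.

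So Theorems 9, 13 and 16 all fail over $\mathbb B$. Leaving $1+1$ undefined is what permits the passage to a ring, where the cancellations in Theorem 8 take place.

## 7 Conclusion and Future Work

We have shown that consistency of a causal model is a coherence condition for deterministic, stochastic and operator coefficients. As a consequence, the Markov condition and compatibility agree on every finite directed graph. The same linear description identifies the admissible graphs.

Two questions are left open. Our results concern finite dimensions, but the criterion of Corollary 11 uses no trace, so it may extend to von Neumann algebras. We have also not determined which admissible graphs allow a violation of causal inequalities, for which partial criteria are given in [16].

## A Supplementary Materials for Section 2

### A.1 Proof of Lemma 5

The left-hand side of (3) is linear in each $\Psi_k$. So it suffices to show that every unital linear map is an affine combination of permitted interventions.

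For an $R$-model, a unital linear map $\mathbb K^{O_k}\to\mathbb K^{I_k}$ is a matrix $\mu$ over $\mathbb K$ with $\sum_o\mu(o\mid i)=1$. Equation (3) is Equation (1) computed in $\mathbb K$. For $R$-channels this is equivalent to (1) computed in $R$, by the definition of embedding. Every function $g\colon I_k\to O_k$ is an $R$-channel, and

$$\mu=\sum_g\Big(\prod_i\mu(g(i)\mid i)\Big)\,g.$$

The coefficients sum to $1$.

For a quantum model, let $\Psi_0(x)=(\operatorname{Tr}x/\dim O_k)\,1$. Its Choi matrix is positive definite. Every unital linear map has the form $\Psi_0+D_1+\mathrm iD_2$, where $D_1$ and $D_2$ preserve adjoints and vanish on $1$. For small $\varepsilon>0$, the maps $\Psi_0+\varepsilon D_1$ and $\Psi_0+\varepsilon D_2$ are channels. The given map is a complex affine combination of these two maps and $\Psi_0$. ∎

### A.2 Proof of Lemma 6

Choose functionals $\tau_k$ on $\mathcal O_k$ with $\tau_k(1)=1$. The unital linear maps are exactly the maps $\Psi_k=\tau_k(\cdot)1+D_k$ with $D_k(1)=0$. Expanding gives

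$$\operatorname{tr}\Big(\Phi\circ\bigotimes_k\Psi_k\Big)=\sum_{K\subseteq V}t_K,$$

where $t_K$ is multilinear in $(D_k)_{k\in K}$ and $t_\emptyset=1$. Set $D_k=0$ outside $K$ and use induction on $|K|$. This shows that the model is consistent exactly when $t_K$ vanishes identically for every nonempty $K$.

Each $D_k$ is a sum of maps $\varphi_k(\cdot)a_k$ with $\varphi_k(1)=0$. For such maps,

$$t_K=\Big(\bigotimes_{k\in K}\varphi_k\otimes\bigotimes_{p\notin K}\tau_p\Big)\Big(\prod_{k\in K}\Phi_k(a_k)\Big).$$

By (N1), condition (4) implies $t_K=0$.

Conversely, suppose that all these $t_K$ vanish. Take a product functional as in (N1). For $p\notin K$, write $\varphi_p=\varphi_p(1)\tau_p+\varphi'_p$, so that $\varphi'_p(1)=0$. Its value on $\prod_{k\in K}\Phi_k(a_k)$ is then a linear combination of values of $t_{K'}$ with $K'\supseteq K$, taking $a_p=1$ for $p\in K'\setminus K$. That value is zero, which proves (4). ∎

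## B Supplementary Materials for Section 3

### B.1 Proof of Corollary 11

By Lemmas 5 and 6 and the proof of Theorem 10, consistency is equivalent to coherence of all the families $(\hat v_k)_k$.

If $y=z$, then $\langle y,z\rangle_K=0$ for every nonempty $K$. By (6), vanishing at a set implies vanishing at every larger set, for the same $y$ and $z$. It is therefore enough to consider pairs that differ exactly on $K$. Exchanging the two copies of any $\mathcal O_k$ is an automorphism of $\mathcal R$, so we may also assume $y=(0,\dots,0)$.

Let $e_{ab}$ be matrix units for $\bigotimes_{k\in K}O_k$. The operator $\sigma=\sum_{a,b}e_{ab}\otimes e_{ba}$ swaps the two copies of that space, and $\iota_z(v)=\sigma\,\iota_y(v)\,\sigma$. Write $v_J=\prod_{k\in J}v_k$. Then

$$\langle y,z\rangle_K\,\sigma=\sum_{a,b}\Big(\sum_{J\subseteq K}(-1)^{|K\setminus J|}\,v_J\,e_{ab}\,v_{K\setminus J}\Big)\otimes e_{ba}.$$

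Since the $v_k$ commute, the inner sum is their iterated commutator with $e_{ab}$. The $e_{ba}$ are linearly independent and $\sigma$ is invertible. Hence $\langle y,z\rangle_K=0$ exactly when all these commutators vanish. ∎

## C Supplementary Materials for Section 5

### C.1 Proof of Corollary 17

By Theorem 16, a cycle without siblings certifies that a graph is not admissible. So the problem is in coNP.

For hardness we use the following NP-complete problem [9]. Given an acyclic directed graph, distinct vertices $s,t$, and a list of pairs of distinct vertices, decide whether some path from $s$ to $t$ contains at most one vertex of each pair.

Delete the edges leaving $t$, subdivide every remaining edge, and add an edge $t\to s$. For each listed pair, add a new root whose children are the two vertices of that pair.

Cycles of the new graph correspond to paths from $s$ to $t$. Two siblings either form a listed pair or subdivide two edges with the same tail, and a cycle cannot contain two vertices of the latter kind. By Theorem 16, the new graph is admissible exactly when the required path does not exist. ∎
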